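\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}
\newcommand{\So}{\mathring S}
\newcommand{\fo}{\mathring f_3}
\newcommand{\ho}{\mathring h}
\newcommand{\Bo}{\mathring B}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\osc}{osc}

\title[CMC hypersurfaces without the Willmore condition]{Rigidity of Closed CMC Hypersurfaces in $\mathbb S^5(1)$ beyond the Willmore Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M^4\hookrightarrow\mathbb S^5(1)$ be a closed hypersurface with constant mean curvature $H$, constant scalar curvature and constant third power sum $f_3$. Let $\So$ and $\fo$ be the second and third power sums of the trace-free shape operator. We prove that $M^4$ is isoparametric in each of the following cases: $H\fo\le0$; $|\fo|\ge2|H|\So$; $|H|$ is smaller than an absolute constant; the ratio $\sqrt3\,|\fo|/\So^{3/2}$ is close to either end of its range $[0,1]$. The first case alone contains the Willmore theorem of Deng--Kou and the theorem of He--Xu--Zhao on minimal hypersurfaces. The proofs use three elliptic equations attached to the critical points of the characteristic polynomial, the Gauss--Bonnet--Chern formula, and a Riccati equation along a line of curvature.
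\end{abstract}

\maketitle

\section{Introduction}

\subsection{Chern's Conjecture for CMC Hypersurfaces}

The strong form of Chern's conjecture asserts that a closed minimal hypersurface of a sphere with constant scalar curvature $R$ is isoparametric. The same is expected when the mean curvature $H$ is any constant. In $\mathbb S^4(1)$ this was proved by de Almeida--Brito \cite{AB} for $R\ge0$ and by Chang \cite{Ch} in general. Qian--Tao \cite{QT} have recently settled the local problem for minimal hypersurfaces of $\mathbb S^4(1)$.

In dimension $n\ge4$, the known rigidity theorems prescribe further data, such as the power sums $f_m=\sum_i\lambda_i^m$ of the principal curvatures. Building on Tang--Wei--Yan \cite{TWY}, Tang--Yan \cite{TY} showed that a closed hypersurface with constant $f_1,\dots,f_{n-1}$ and $R\ge0$ is isoparametric. Cheng--Chen--Li \cite{CCL} treat hypersurfaces with constant $f_1,f_2,f_3$ and at most four distinct principal curvatures, with no sign condition, but only for $n\ge5$.

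\subsection{The Third Power Sum in Dimension Four}

Let $n=4$, $S=f_2$, and put $\ho=h-Hg$, $\So=\tr\ho^2$, $\fo=\tr\ho^3$. Hypersurfaces with constant $H,S,f_3$ depend on the three parameters $(H,\So,\fo)$. For negative $R$, rigidity was known on two surfaces in this parameter space. The first is $H=0$.

\begin{theorem}[He--Xu--Zhao \cite{HXZ}]\label{th:HXZ}
A closed minimal hypersurface of $\mathbb S^5(1)$ with constant $S$ and $f_3$ is isoparametric.
\end{theorem}

The case $f_3=0$ is due to Deng--Gu--Wei \cite{DGW}, and the case $R\ge0$ to Spruck--Xiao \cite{SX}. The second surface is $\fo=-H\So$, which is the Willmore equation when $H$ and $S$ are constant.

\begin{theorem}[Deng--Kou \cite{DK}]\label{th:DK}
A closed CMC Willmore hypersurface of $\mathbb S^5(1)$ with constant scalar curvature is isoparametric.
\end{theorem}

Deng and Kou leave open what happens for other constant values of $f_3$.

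\subsection{Main results}

Our main theorem replaces these two equations by inequalities. Recall that $\sqrt3\,|\fo|\le\So^{3/2}$ always holds.

\begin{theorem}\label{th:main}
There is an absolute constant $\eta>0$ with the following property. Let $M^4\hookrightarrow\mathbb S^5(1)$ be a closed connected hypersurface with constant $H$, $S$ and $f_3$. Then $M^4$ is isoparametric, unless all three of the following conditions hold:
\begin{itemize}
\item[(i)] $H\fo>0$;
\item[(ii)] $0<2|H|\So-|\fo|<-\tfrac12R\sqrt{\So}$;
\item[(iii)] $\eta<\sqrt3\,|\fo|/\So^{3/2}<1-\eta$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor}
A closed connected hypersurface of $\mathbb S^5(1)$ with constant $H,S,f_3$ is isoparametric under any one of the following hypotheses:
\[
\text{\rm(a)}\ \ H\fo\le0;\qquad
\text{\rm(b)}\ \ |H|\le\eta;\qquad
\text{\rm(c)}\ \ \So\ge12H^2/\eta^2 .
\]
\end{corollary}

Part (a) contains Theorems \ref{th:HXZ} and \ref{th:DK}. Part (b) solves the problem of Deng and Kou for small mean curvature, with no restriction on $S$ or $f_3$. Part (c) solves it for every $H$ once $S$ is large. The proof does not rely on the theorems quoted above, so it also gives a new and short proof of the theorem of Deng--Gu--Wei.

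We also need a local statement. For closed hypersurfaces of the sphere it is proved in \cite{DK}, following \cite{DGW}.

\begin{theorem}\label{th:two}
Let $M^4$ be a connected piece of a hypersurface in a space form, with constant $H,S,f_3$. If $M^4$ has exactly two distinct principal curvatures at one point, then its principal curvatures are constant.
\end{theorem}

\begin{remark}
We expect that no hypersurface satisfies (i)--(iii), but we have not been able to prove this. The problem therefore remains open in that region. The constant $\eta$ comes from compactness arguments and is not computed. The isoparametric hypersurfaces with four principal curvatures have $R=0$ and $\fo=2H\So$, so they lie exactly where both inequalities in (ii) become equalities.
\end{remark}

The divergence identities of Section 2 descend from the differential form of \cite{AB,TWY} and from its weighted versions in \cite{SX,HXZ,DK}. The cut-off near multiple principal curvatures follows \cite{AB,TY,SX,DK}, and the sign argument giving the first inequality in (ii) is essentially the one in \cite{HXZ,DK}. Working at an extremum of the free power sum goes back to Peng--Terng \cite{PT}. The half-turn argument in Section 6 is modelled on M\"unzner's treatment of focal submanifolds \cite{M}. The new ingredients are the closed system of Lemma \ref{lem:div}, its combination with the Gauss--Bonnet--Chern formula, and the frequency comparison in Section 6.

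Section 2 sets up the equations and Section 3 proves Theorem \ref{th:two}. Section 4 proves an integral formula and deduces (ii). Sections 5 and 6 treat the two ends of the range in (iii).

\section{Basic Formulas}

In order to rescale, we allow the ambient space to have any constant curvature $c$, and we put $k=c+H^2$. Throughout, $H,S,f_3$ are constant. Let $\mu_1\le\dots\le\mu_4$ be the eigenvalues of $\ho$ and let $d_{ij}=\mu_i-\mu_j$. The Gauss equation and Simons' identity give
\begin{gather}
K_{ij}:=R_{ijij}=k+H(\mu_i+\mu_j)+\mu_i\mu_j,\qquad R=12k-\So,\label{gauss}\\
|\nabla h|^2=\So(\So-4k)-4H\fo .\label{simons}
\end{gather}
In a principal frame, the Codazzi and Ricci identities give
\begin{equation}\label{ricci}
h_{ijll}-h_{llij}=\delta_{ij}\,d_{il}K_{il}.
\end{equation}

Passing to a double cover and choosing the normal, we assume that $M$ is two-sided and that $\fo\ge0$. Write
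\[
P(x)=\det(x-\ho)=P_0(x)-t,\qquad P_0=x^4-\tfrac12\So x^2-\tfrac13\fo x,\qquad t=-\det\ho .
\]
The function $t$ is real analytic, because $H$ is constant. The hypersurface is isoparametric if and only if $t$ is constant.

The polynomial $P'=P_0'$ does not depend on the point. A multiple root of $P'$ is a root of the real-rooted polynomial $P$, and this forces $t$ to be constant. So, when $t$ is not constant, $P'$ has three distinct roots
\[
\xi_1=-u<\xi_2=-v<\xi_3=u+v,\qquad 0\le v<u,
\]
and
\[
\So=4(u^2+uv+v^2),\qquad \fo=12uv(u+v).
\]
Put $\tau_\alpha=P_0(\xi_\alpha)$ and $P''_\alpha=P''(\xi_\alpha)$. For $\{\alpha,\beta,\gamma\}=\{1,2,3\}$,
\begin{equation}\label{tau}
P''_\alpha=4(\xi_\alpha-\xi_\beta)(\xi_\alpha-\xi_\gamma),\qquad
\tau_\alpha-\tau_\beta=(\xi_\alpha-\xi_\beta)^3\xi_\gamma .
\end{equation}
We have $\tau_3\le\tau_1\le t\le\tau_2$. The principal curvatures are distinct exactly on $\Omega=\{\tau_1<t<\tau_2\}$, which has full measure by analyticity.

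For a polynomial $q$ of degree at most two, define
\[
U[q]=\sum_{i<j}\frac{K_{ij}}{d_{ij}}\int_{\mu_j}^{\mu_i}q(x)\,dx .
\]
From \eqref{gauss},
\begin{equation}\label{U}
U[1]=\tfrac12R,\qquad U[2x]=2H\So-\fo,\qquad
U[3x^2]=\tfrac52k\So+H\fo-\tfrac14\So^2-6t .
\end{equation}
Up to a constant factor, the Gauss--Bonnet--Chern integrand is
\begin{equation}\label{Pf}
\mathcal K=K_{12}K_{34}+K_{13}K_{24}+K_{14}K_{23}
=3k^2-\tfrac12k\So-H^2\So+H\fo-3t .
\end{equation}
Comparing with \eqref{U}, we find
\begin{equation}\label{PfU}
2\mathcal K=U\big[3x^2-2Hx+k-\tfrac12\So\big].
\end{equation}

On $\Omega$ we set
\[
Y_\alpha=(\ho-\xi_\alpha)^{-1},\qquad G_\alpha=|Y_\alpha\nabla t|^2,\qquad q_\alpha(x)=\frac{P'(x)}{x-\xi_\alpha}.
\]
Latin subscripts on functions denote covariant derivatives in a principal frame.

\begin{lemma}\label{lem:div}
On $\Omega$, with $\gamma$ the index different from $\alpha$ and $\beta$,
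\begin{equation}\label{div}
2U[q_\alpha]=\dv(Y_\alpha^2\nabla t)+\frac1{t-\tau_\alpha}\sum_{\beta\ne\alpha}\frac{\xi_\gamma}{6(\xi_\beta-\xi_\gamma)}\,G_\beta .
\end{equation}
\end{lemma}

\begin{proof}
Let $a_i=1/P'(\mu_i)$ and $b_i=P''(\mu_i)/2P'(\mu_i)$. Differentiating $P_0(\mu_i)=t$ gives
\[
\mu_{i,j}=a_it_j,\qquad \mu_{i,jj}=a_it_{jj}-2a_i^2b_it_j^2 .
\]
We also have $\mu_{i,jj}=h_{iijj}+2\sum_{l\ne i}h_{ijl}^2/d_{il}$. Hence \eqref{ricci} becomes
\[
K_{ij}=\frac{\mu_{i,jj}-\mu_{j,ii}}{d_{ij}}-\frac{2(\mu_{i,j}^2+\mu_{j,i}^2)}{d_{ij}^2}
+2\sum_{l\ne i,j}\frac{h_{ijl}^2}{d_{il}d_{jl}} .
\]
Insert this into $U[q_\alpha]$. The terms $h_{ijl}^2$ cancel, because $d_{ij}d_{il}d_{jl}$ is invariant under cyclic permutations of $i,j,l$. Put $y(x)=(x-\xi_\alpha)^{-1}$, $y_j=y(\mu_j)$ and
\begin{equation}\label{W}
W_j(x)=\frac1{(x-\mu_j)^2}\int_{\mu_j}^xq_\alpha
=\frac1{(x-\mu_j)^2}\Big(yP+\int_{\mu_j}^xy^2P\Big).
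\end{equation}
Then
\[
U[q_\alpha]=\sum_jt_{jj}\sum_{i\ne j}a_iW_j(\mu_i)
-2\sum_jt_j^2\sum_{i\ne j}a_i^2W_j(\mu_i)\Big(b_i+\frac1{d_{ij}}\Big).
\]
By the residue theorem and \eqref{W}, the coefficient of $t_{jj}$ is $-\Res_{\mu_j}(W_j/P)=\frac12y_j^2$. On the other hand, since $\langle\nabla_{e_i}e_i,e_j\rangle=a_it_j/d_{ij}$,
\[
\dv(Y_\alpha^2\nabla t)=\sum_jy_j^2t_{jj}+\sum_jt_j^2\Big(-2a_jy_j^3+\sum_{i\ne j}\frac{a_i(y_i^2-y_j^2)}{d_{ij}}\Big).
\]
It follows that $U[q_\alpha]-\frac12\dv(Y_\alpha^2\nabla t)=\sum_jr_jt_j^2$, where
\[
r_j=a_jy_j^3+\sum_{i\ne j}\Res_{\mu_i}\Psi_j,\qquad
\Psi_j=\frac{W_j}{P^2}-\frac{y}{(x-\mu_j)^2P}-\frac{y^2-y_j^2}{2(x-\mu_j)P}.
\]
The function $\Psi_j$ has no residue at infinity. Its residue at $\xi_\alpha$ is $y_j^2/2(t-\tau_\alpha)$. By \eqref{W}, its residue at $\mu_j$ is $\frac13a_jy_j^3-\frac23a_jb_jy_j^2$. Therefore
\begin{equation}\label{rj}
r_j=-\frac{y_j^2}{2(t-\tau_\alpha)}+\frac23a_jy_j^2(y_j+b_j).
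\end{equation}

Finally, we have the partial fraction decomposition
\[
-\frac12(P_0-\tau_\alpha)\Big(\frac{y^2}{P'}\Big)'
=\frac34y^2+\sum_{\beta\ne\alpha}\frac{\tau_\beta-\tau_\alpha}{2P''_\beta(\xi_\beta-\xi_\alpha)^2}\,\frac1{(x-\xi_\beta)^2}.
\]
No simple poles occur, since the left side differs from a derivative by $\frac12y^2$. At $x=\mu_j$ the left side equals $(t-\tau_\alpha)a_jy_j^2(y_j+b_j)$. Substituting into \eqref{rj} and using \eqref{tau} gives \eqref{div}.
\end{proof}

Every $q$ of degree at most two equals $\sum_\alpha q(\xi_\alpha)q_\alpha/P''_\alpha$. Moreover $\sum_\alpha(x-\xi_\alpha)^{-2}/P''_\alpha=P''/P'^2$. So at a critical point of $t$ lying in $\Omega$, Lemma \ref{lem:div} and \eqref{U} give
\begin{equation}\label{crit}
\sum_j\frac{t_{jj}}{(\mu_j-\xi_\alpha)^2}=c_\alpha-16t,\qquad
R=\sum_j\frac{P''(\mu_j)}{P'(\mu_j)^2}\,t_{jj},
\end{equation}
where the $c_\alpha$ are constants.

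We shall use the following standard compactness fact. A CMC hypersurface with $|h|\le C$ in a sphere of curvature $c\le1$, if complete, is near each point a graph over a ball of fixed radius. By Schauder estimates, all derivatives of these graphs are uniformly bounded. In particular, any sequence of such pointed hypersurfaces has a subsequence that converges smoothly near the base points, in a space form of curvature $c\in[0,1]$.

\section{A Point with Two Distinct Principal Curvatures}

\begin{lemma}\label{lem:22}
If $\mu_1=\mu_2<\mu_3=\mu_4$ at a point $p$, then $\nabla h\equiv0$ and $\So=4k$.
\end{lemma}

\begin{proof}
After scaling, $\ho=\pm1$ on two orthogonal planes $E_\pm\subset T_pM$. For $X\in T_pM$, put $A=\nabla_Xh$ and $C=\nabla^2_{X,X}h$. Let $A_\pm$ and $C_\pm$ be their diagonal blocks. We expand the constants $\tr\ho$, $\tr\ho^2$ and $\tr(\ho^3-3\ho)$ along the geodesic with initial velocity $X$. Since $\ho^2=1$ at $p$, this gives
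\begin{gather}
\tr A_\pm=0,\qquad |A_+|=|A_-|,\qquad \tr C_\pm=\mp\tfrac12|A|^2,\label{ord2}\\
3\tr(A_+C_+)-3\tr(A_-C_-)+\tr A^3=0.\label{ord3}
\end{gather}

\textbf{Step 1: (first derivatives).}
Choose complex coordinates $z$ on $E_+$ and $w$ on $E_-$. Write $A_+=\re(L(X)z^2)$ and $A_-=\re(L'(X)w^2)$, where $L$ and $L'$ are real linear. We have $|L|=|L'|$. So after rotating $w$, and conjugating it if necessary, we may assume that $L'=L$.

The restrictions of $\nabla h$ to $E_+$ and to $E_-$ are trace-free symmetric cubic forms. Hence $L=\sigma z+\sigma'w$ for some $\sigma,\sigma'\in\mathbb C$, and
\[
\nabla h=\re\big(\sigma z^3+3\sigma'z^2w+3\sigma zw^2+\sigma'w^3\big).
\]
Thus $A$ anticommutes with the complex structure, and $\tr A^3=0$. Also $|A|^2=4m|X|^2$ for $X\in E_\pm$, where $m=|\sigma|^2+|\sigma'|^2$.

\textbf{Step 2: (second derivatives).}
Write the trace-free parts of $C_+$ and $C_-$ as $\re(N_+(X)z^2)$ and $\re(N_-(X)w^2)$. Here $N_\pm$ are complex-valued quadratic forms in $X$. By the Ricci identity, $\nabla^2h$ is totally symmetric on $E_\pm$. By \eqref{ord2}, its trace there is $\mp2m$ times the metric. Hence
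\[
N_+(z,0)=Z_+z^2-\tfrac m2\bar z^2,\qquad N_-(0,w)=Z_-w^2+\tfrac m2\bar w^2
\]
for some $Z_\pm\in\mathbb C$.

For $a,b$ indexing $E_+$ and $i,j$ indexing $E_-$, the difference $h_{abij}-h_{ijab}$ is a multiple of $\delta_{ab}\delta_{ij}$. So these two tensors have the same doubly trace-free part, say $\re(V_1z^2w^2+V_2z^2\bar w^2)$. This gives
\[
N_+(0,w)=V_1w^2+V_2\bar w^2,\qquad N_-(z,0)=V_1z^2+\bar V_2\bar z^2 .
\]

\textbf{Step 3: (conclusion).}
Equation \eqref{ord3} now says that $\re\big(\bar L(N_+-N_-)\big)=0$ for all $X$. The part of this cubic that involves only $\bar z$ and $\bar w$ is
\[
\tfrac12\bar L\cdot\Big(-\big(\tfrac m2+\bar V_2\big)\bar z^2+V_3\,\bar z\bar w+\big(V_2-\tfrac m2\big)\bar w^2\Big)
\]
for some $V_3\in\mathbb C$. If $L\ne0$, the bracket must vanish. Then $V_2=\frac m2$ and $\bar V_2=-\frac m2$, so $m=0$, which contradicts $L\neq0$. Therefore $\nabla h=0$ at $p$. Since $\fo=0$, the lemma follows from \eqref{simons}.
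\end{proof}

\begin{proof}[Proof of Theorem \ref{th:two}]
If the multiplicities are $(2,2)$, apply Lemma \ref{lem:22}. If one multiplicity is three, then $P'$ has a multiple root, so $t$ is constant.
\end{proof}

\section{An Integral Formula}

From now on, $M$ is closed and connected, $c>0$, and $t$ is not constant. We write $\langle\,\cdot\,\rangle$ for the average over $M$.

We first note that
\begin{equation}\label{away}
\min t>\tau_3 .
\end{equation}
For $v>0$ this holds because $\tau_1>\tau_3$. For $v=0$ it follows from Lemma \ref{lem:22}. So $\mu_4$ is simple everywhere, and its eigenspaces form a line field. Hence $\chi(M)=0$, and the Gauss--Bonnet--Chern formula gives
\begin{equation}\label{GB}
\langle\mathcal K\rangle=0 .
\end{equation}

\begin{lemma}\label{lem:int}
There are numbers $\Phi_1,\Phi_2\ge0$ with the following property. Let $q(x,t)$ be a polynomial of degree at most two in $x$. Then
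\begin{equation}\label{int}
2\langle U[q]\rangle=\sum_\alpha\langle\Gamma_\alpha G_\alpha\rangle
-\frac{q(\xi_1,\tau_1)}{P''_1}\,\Phi_1+\frac{q(\xi_2,\tau_2)}{P''_2}\,\Phi_2,
\end{equation}
where
\begin{equation}\label{Gamma}
\Gamma_\alpha=-\frac1{P''_\alpha}\Big(\partial_tq(\xi_\alpha,t)
+\sum_{\beta\ne\alpha}\frac{\xi_\gamma\,q(\xi_\beta,t)}{6(\xi_\beta-\xi_\gamma)(t-\tau_\beta)}\Big).
\end{equation}
If $\min t>\tau_1$, then $\Phi_1=0$.
\end{lemma}

\begin{proof}
The smooth functions $t-\tau_1$ and $\tau_2-t$ are nonnegative, so $|\nabla t|^2\le C(t-\tau_1)(\tau_2-t)$. Also $|t-\tau_\alpha|\le C(\mu_j-\xi_\alpha)^2$ for every $j$, so $G_\alpha\le C|\nabla t|^2/|t-\tau_\alpha|$. Together with \eqref{away}, these bounds show that $G_\alpha$ is bounded, and that $G_\beta/(t-\tau_\alpha)$ is bounded for $\beta\ne\alpha$.

Let $\phi_\epsilon(t)$ be the piecewise linear function that vanishes within distance $\epsilon$ of $\tau_1$ and $\tau_2$, and equals $1$ on $[\tau_1+2\epsilon,\tau_2-2\epsilon]$. Multiply \eqref{div} by $\phi_\epsilon\,q(\xi_\alpha,t)/P''_\alpha$, sum over $\alpha$, and integrate by parts. Using \eqref{tau}, we get
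\[
2\langle\phi_\epsilon U[q]\rangle=\sum_\alpha\langle\phi_\epsilon\Gamma_\alpha G_\alpha\rangle
-\sum_\alpha\frac{\langle\phi_\epsilon'\,q(\xi_\alpha,t)\,G_\alpha\rangle}{P''_\alpha}.
\]

The derivative $\phi_\epsilon'$ is supported on two strips whose volumes tend to zero. On the strip near $\tau_\beta$ we have $G_\alpha=O(\epsilon)$ for $\alpha\ne\beta$, so these terms disappear in the limit. On the same strip $G_\beta$ is bounded, so we may replace $q(\xi_\beta,t)$ by $q(\xi_\beta,\tau_\beta)$.

Taking $q=q_1$ and $q=q_2$ shows that the limits
\[
\Phi_1=\lim_{\epsilon\to0}\langle\phi_\epsilon'G_1\rangle,\qquad
\Phi_2=-\lim_{\epsilon\to0}\langle\phi_\epsilon'G_2\rangle
\]
exist. They are nonnegative, and \eqref{int} follows.
\end{proof}

\begin{lemma}\label{lem:window}
We have $0\le2H\So-\fo<-\frac12R\sqrt{\So}$. The first inequality is an equality if and only if $\fo=0$, and in that case $H=0$.
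\end{lemma}

\begin{proof}
Recall that $P''_2<0<P''_1,P''_3$. First take $q=x$. By \eqref{tau} and \eqref{Gamma},
\begin{equation}\label{Gx}
\Gamma_\alpha=-\frac{\xi_1\xi_2\xi_3\,(\xi_\beta-\xi_\gamma)^2}{6P''_\alpha(t-\tau_\beta)(t-\tau_\gamma)} .
\end{equation}
If $v>0$, then every $\Gamma_\alpha$ is positive on $\Omega$, and both boundary terms in \eqref{int} are nonnegative. If $v=0$, then every $\Gamma_\alpha$ vanishes, $\xi_2=0$ and $\Phi_1=0$. Since $2U[x]=2H\So-\fo$, this proves the first inequality and its equality case.

Next take $q=x-\xi_1$. The boundary terms are nonpositive, and
\begin{gather*}
\Gamma_2=\frac{u}{6P''_2(t-\tau_3)}<0,\qquad
\Gamma_3=-\frac{u}{6P''_3(\tau_2-t)}<0,\\
\Gamma_1=-\frac1{6P''_1(\xi_3-\xi_2)}\Big(\frac{(\xi_2-\xi_1)\xi_3}{\tau_2-t}-\frac{(\xi_3-\xi_1)v}{t-\tau_3}\Big).
\end{gather*}
Since $t\ge\tau_1$, \eqref{tau} shows that the last bracket is at least $(\xi_2-\xi_1)^{-2}-(\xi_3-\xi_1)^{-2}>0$. So $\Gamma_1<0$ as well. Hence
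\[
2H\So-\fo+uR<0 .
\]
By the first inequality, $R<0$. As $u\le\frac12\sqrt{\So}$, the second inequality follows.
\end{proof}

In the next two sections we rescale so that $\So=12$. Since $R<0$, we then have
\begin{equation}\label{norm}
H^2<k<1,\qquad 0<c<1,\qquad -12<R<0 .
\end{equation}

\section{Nearly Symmetric Principal Curvatures}

\begin{lemma}\label{lem:small}
There is an absolute constant $\eta_1>0$ such that $\sqrt3\,\fo>\eta_1\So^{3/2}$.
\end{lemma}

\begin{proof}
Otherwise there is a sequence of such hypersurfaces, possibly constant, with $\So=12$ and $\fo\to0$. We omit its index. Along the sequence,
\begin{gather*}
(\xi_1,\xi_2,\xi_3)\to(-\sqrt3,0,\sqrt3),\qquad
(\tau_1,\tau_2,\tau_3)\to(-9,0,-9),\\
(P''_1,P''_2,P''_3)\to(24,-12,24).
\end{gather*}

\textbf{Step 1: (the range of $t$).}
Suppose that $\min t=\tau_1$ along a subsequence. We take a smooth limit near the minimum points. The limit has constant $H,S,f_3$, and its characteristic polynomial at the base point is $(x^2-3)^2$. By Lemma \ref{lem:22} it has $k=3$, which contradicts \eqref{norm}.

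So eventually $\Phi_1=0$ and the minimum of $t$ is attained in $\Omega$. At that point $t_{jj}\ge0$ for all $j$. Since $R<0$, the second formula in \eqref{crit} gives an index $j$ with $P''(\mu_j)<0$, that is, $|\mu_j|<1$. As $t=P_0(\mu_j)$, we obtain
\begin{equation}\label{range}
-5-o(1)\le t\le\tau_2\quad\text{on }M .
\end{equation}
In particular, $t$ stays uniformly away from $\tau_1$ and $\tau_3$.

\textbf{Step 2: ($H$ tends to zero).}
Put
\[
\mathcal D=\Big\langle G_2+\frac{G_1+G_3}{\tau_2-t}\Big\rangle+\Phi_2>0 .
\]
For $q=1$, formula \eqref{Gamma} gives, uniformly on $M$,
\[
\Gamma_2=-\frac1{72(t+9)}+o(1),\qquad
(\tau_2-t)\Gamma_\alpha=-\frac1{144}+o(1)\quad(\alpha=1,3).
\]
The coefficient of $\Phi_2$ in \eqref{int} tends to $-\frac1{12}$. Hence $\mathcal D\le C|R|\le12C$. Now take $q=x$. By \eqref{Gx}, $2H\So-\fo=O(v\mathcal D)$. Therefore $H\to0$.

\textbf{Step 3: (the Gauss--Bonnet--Chern formula).}
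Let $\bar t=\langle t\rangle$. By \eqref{Pf} and \eqref{GB},
\[
\bar t=k^2-2k+o(1)\ge-1-o(1).
\]
We apply Lemma \ref{lem:int} to
\[
q(x,t)=3x^2-2Hx+k-6+\tfrac16(t-\bar t).
\]
By \eqref{PfU}, $U[q]=2\mathcal K+\frac1{12}R(t-\bar t)$. So the left side of \eqref{int} is zero.

Set $\Lambda(t)=\frac56t+6-k+\frac16\bar t$. From \eqref{Gamma} we compute, uniformly on $M$,
\begin{gather*}
\Gamma_2=\frac{\Lambda(t)}{72(t+9)}+o(1),\qquad
(\tau_2-t)\Gamma_\alpha=\frac{\Lambda(t)}{144}+o(1)\quad(\alpha=1,3),\\
\frac{q(\xi_2,\tau_2)}{P''_2}=\frac{\Lambda(0)}{12}+o(1).
\end{gather*}
By \eqref{norm} and \eqref{range},
\[
\Lambda\ge-\tfrac{25}6+5-\tfrac16-o(1)=\tfrac23-o(1).
\]
Thus the right side of \eqref{int} is eventually at least a positive multiple of $\mathcal D$. This is a contradiction.
\end{proof}

\section{Three Nearly Equal Principal Curvatures}

\begin{lemma}\label{lem:large}
There is an absolute constant $\eta_2>0$ such that $\sqrt3\,\fo<(1-\eta_2)\So^{3/2}$.
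\end{lemma}

\begin{proof}
Otherwise there is a sequence with $\So=12$ and $\fo\to24$. Then $u,v\to1$, so $\rho:=\xi_2-\xi_1\to0$ and $\tau_2-\tau_1=O(\rho^3)$. Integrating $P'$, we see that $\mu_1,\mu_2,\mu_3$ lie within $O(\rho)$ of $\xi_1$. By interlacing, $\mu_3-\mu_1\ge\rho$. Moreover $\mu_4\to3$ uniformly.

By Lemma \ref{lem:window}, $H>\fo/24$. With \eqref{norm}, this gives $H\to1$, $k\to1$ and $c\to0$. By \eqref{simons}, $|\nabla h|\to0$. Since all derivatives of $h$ are uniformly bounded, interpolation gives $\nabla^mh\to0$ uniformly for every $m\ge1$.

Put
\[
z=\mu_4,\qquad \lambda=z+H\to4,\qquad \omega^2=c+\lambda^2\to16,\qquad \delta=\osc z .
\]
Since $t=P_0(z)$ and $P'(z)\to64$, the number $\delta>0$ is comparable to $\osc t$. In particular $\delta=O(\rho^3)$. After passing to a double cover, the unit eigenvector field $e=e_4$ is globally defined. All its derivatives tend to zero.

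\textbf{Step 1: (a Riccati equation).}
On the bundle $e^\perp$ define $B=(z-\ho)^{-1}$, so that $B\to\frac14I$. Let $D$ be the derivative along $e$ for the induced connection on $e^\perp$, and let $T=(h_{ij4})_{i,j\le3}$. Below, $X$ stands for various tensors that tend to zero with all their derivatives, and $*$ denotes a contraction.

We have $\nabla_ee=X*\nabla z$ and $DB=B(T-z_4)B$. For $i,j\le3$,
\[
z_{ij}=h_{44ij}+2(TBT)_{ij},
\]
and $\operatorname{diag}(K_{14},K_{24},K_{34})=\omega^2-\lambda B^{-1}$. So \eqref{ricci} gives
\[
DT=\nabla^2z-2TBT-B^{-1}(\omega^2-\lambda B^{-1})+X*\nabla z ,
\]
where $\nabla^2z$ is restricted to $e^\perp$. Differentiating $DB$ once more, we obtain
\begin{equation}\label{ric}
D^2B+\omega^2B-\lambda=B(\nabla^2z-z_{44})B+X*\nabla z .
\end{equation}

The elementary symmetric functions of $B$ are $P^{(m+1)}(z)/\big((m+1)!\,P'(z)\big)$, so they are functions of $z$ alone. Writing $\Bo$ for the trace-free part of $B$, we have
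\[
\psi:=\tr B=\frac{P''(z)}{2P'(z)},\qquad
\varphi:=|\Bo|^2=\frac{P''(z)^2}{6P'(z)^2}-\frac{P'''(z)}{3P'(z)} .
\]
Since $(P',P'',P''',P'''')(z)\to(64,96,72,24)$, we get
\begin{equation}\label{lim}
\psi\to\tfrac34,\qquad \frac{d\psi}{dz}\to-\tfrac9{16},\qquad \frac{d\varphi}{dz}\to-\tfrac18 .
\end{equation}
Note also that $|\Bo|$ is comparable to $\rho$.

\textbf{Step 2: (an elliptic equation).}
The trace of \eqref{ric} is
\begin{equation}\label{ell}
\tr(B^2\nabla^2z)-\Big(\tr B^2+\frac{d\psi}{dz}\Big)z_{44}=\Theta(z)+X*\nabla z,
\qquad\Theta=\omega^2\psi-3\lambda .
\end{equation}
By \eqref{lim}, the operator on the left tends to $\frac1{16}\big(\sum_{i\le3}\nabla^2_{ii}+6\nabla^2_{44}\big)$, and $d\Theta/dz\to-6$.

Evaluating \eqref{ell} at the maximum and the minimum of $z$ shows that $\Theta$ vanishes somewhere. So $\Theta=O(\delta)$. Interior elliptic estimates then give
\begin{equation}\label{est}
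|\nabla^mz|=O(\delta)\qquad(m\ge1).
\end{equation}

Let $\zeta=e(z)$, and differentiate \eqref{ell} along $e$. The derivatives of $e$ and of the coefficients tend to zero, and so do the curvatures $K_{i4}$. Hence
\begin{equation}\label{zeta1}
\sum_{i\le3}\zeta_{ii}+6\zeta_{44}+96\zeta=o(\delta).
\end{equation}

\textbf{Step 3: (comparison of frequencies).}
By \eqref{ric} and \eqref{est},
\begin{equation}\label{osc}
D^2\Bo+\omega^2\Bo=\mathcal E,\qquad |\mathcal E|+|D\mathcal E|=O(\delta).
\end{equation}
Let a dot denote differentiation along $e$. Then
\[
\ddot\varphi=2|D\Bo|^2-2\omega^2\varphi+2\tr(\Bo\mathcal E).
\]
Since $\ddot\varphi=O(\delta)$, this shows that $|D\Bo|=O(\rho)$. One more differentiation gives
\[
\dddot\varphi+4\omega^2\dot\varphi=O(\rho\delta).
\]
Now $\varphi$ is a function of $z$ whose derivative has a nonzero limit, by \eqref{lim}. With \eqref{est}, it follows that $\zeta_{44}+64\zeta=o(\delta)$. Substituting into \eqref{zeta1},
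\[
\sum_{i\le3}\zeta_{ii}=288\,\zeta+o(\delta).
\]
Evaluating this at the maximum and the minimum of $\zeta$ gives $\zeta=o(\delta)$. By \eqref{est} and interpolation, $\nabla\zeta=o(\delta)$. Therefore
\begin{equation}\label{t44}
z_4=o(\delta),\qquad t_{44}=o(\delta)
\end{equation}
uniformly on $M$.

\textbf{Step 4: (the principal curvatures are distinct).}
Follow an integral curve of $e$ from any point, using a $D$-parallel frame. By \eqref{osc}, $\ddot{\Bo}+16\Bo=o(\rho)$. So after time $\pi/4$ the matrix $\Bo$ has become $-\Bo+o(\rho)$.

On the other hand, $\tr\Bo^3$ is a function of $z$ with bounded derivative. By \eqref{t44} it changes by only $o(\delta)=o(\rho^3)$ in this time. Hence $\tr\Bo^3=o(\rho^3)$ everywhere.

A trace-free symmetric $3\times3$ matrix with a repeated eigenvalue satisfies $|\tr\Bo^3|=|\Bo|^3/\sqrt6$. Since $|\Bo|$ is comparable to $\rho$, we eventually have $\Omega=M$.

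\textbf{Step 5: (conclusion).}
Let $p_+$ and $p_-$ be a maximum and a minimum point of $t$. Subtracting the first formula of \eqref{crit} at these two points gives
\[
\sum_{\pm}\sum_{j}\frac{|t_{jj}|}{(\mu_j-\xi_\alpha)^2}(p_\pm)=16\osc t\qquad(\alpha=1,2,3).
\]
For $\alpha=1$, this shows that $t_{jj}(p_\pm)=O(\rho^2\delta)$ for $j\le3$. For $\alpha=3$, the denominators are bounded away from zero. With \eqref{t44}, we conclude that $\osc t=o(\delta)$. This is impossible, because $\osc t$ is comparable to $\delta$.
\end{proof}

\subsection{Proof of Theorem \ref{th:main} and Corollary \ref{cor}}

Let $\eta=\min\{\eta_1,\eta_2\}$. Suppose that $M$ is not isoparametric, and choose the normal so that $\fo\ge0$. Lemmas \ref{lem:small} and \ref{lem:large} give (iii). In particular $\fo>0$. Lemma \ref{lem:window} then gives $H>0$, and hence (i) and (ii). All three conditions are unchanged when the normal is reversed. This proves the theorem.

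Part (a) of the corollary is immediate from (i). By (ii) and (iii),
\[
\eta\,\So^{3/2}<\sqrt3\,|\fo|<2\sqrt3\,|H|\So ,
\]
so $\So<12H^2/\eta^2$. This proves (c). Finally, $R<0$ gives $\So>12$. Hence $|H|>\eta$, which proves (b). \qed

\begin{thebibliography}{99}

\bibitem{AB} S. C. de Almeida and F. G. B. Brito, \emph{Closed 3-dimensional hypersurfaces with constant mean curvature and constant scalar curvature}, Duke Math. J. 61 (1990), 195--206.

\bibitem{Ch} S. Chang, \emph{A closed hypersurface with constant scalar and mean curvatures in $\mathbb S^4$ is isoparametric}, Comm. Anal. Geom. 1 (1993), 71--100.

\bibitem{CCL} X. Cheng, Y. Chen and T. Li, \emph{Local rigidity of constant mean curvature hypersurfaces in space forms (II)}, arXiv:2609.13949.

\bibitem{DGW} Q. Deng, H. Gu and Q. Wei, \emph{Closed Willmore minimal hypersurfaces with constant scalar curvature in $\mathbb S^5(1)$ are isoparametric}, Adv. Math. 314 (2017), 278--305.

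\bibitem{DK} Q. Deng and Y. Kou, \emph{On the rigidity of closed CMC hypersurfaces in $\mathbb S^5(1)$ with constant scalar curvature}, arXiv:2608.22311.

\bibitem{HXZ} C. He, H. Xu and E. Zhao, \emph{Classification of closed minimal hypersurfaces with constant scalar curvature in $\mathbb S^5$}, arXiv:2603.01181.

\bibitem{M} H. F. M\"unzner, \emph{Isoparametrische Hyperfl\"achen in Sph\"aren}, Math. Ann. 251 (1980), 57--71.

\bibitem{PT} C.-K. Peng and C.-L. Terng, \emph{Minimal hypersurfaces of spheres with constant scalar curvature}, in: Seminar on Minimal Submanifolds, Ann. of Math. Stud. 103, Princeton Univ. Press, 1983, 177--198.

\bibitem{QT} C. Qian and Y. Tao, \emph{On the Bryant conjecture for minimal hypersurfaces in $S^4$}, arXiv:2610.00886.

\bibitem{SX} J. Spruck and L. Xiao, \emph{Closed minimal hypersurfaces in $\mathbb S^5$ with constant $S$ and $A_3$}, preprint.

\bibitem{TWY} Z. Tang, D. Wei and W. Yan, \emph{A sufficient condition for a hypersurface to be isoparametric}, Tohoku Math. J. 72 (2020), 493--505.

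\bibitem{TY} Z. Tang and W. Yan, \emph{On the Chern conjecture for isoparametric hypersurfaces}, Sci. China Math. 66 (2023), 143--162.

\end{thebibliography}

\end{document}
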